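# The bound 2π in the rigidity theory of hyperbolic cone-manifolds is sharp

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hodgson and Kerckhoff's local rigidity theorem for hyperbolic cone-manifolds, on which their universal bounds for Dehn surgery rest, assumes that all cone angles are at most $2\pi$. We show that it is false with any larger bound. On one fixed link, infinitesimal rigidity and uniqueness both fail when a single cone angle exceeds $2\pi$ by an arbitrarily small amount and all the others are less than $\pi$. On other links, arbitrarily many structures share the same cone angles. The proofs use twisted prisms with a singular axis, whose dihedral angles can be computed exactly.

## 1. Introduction

Let $M$ be a closed orientable 3-manifold and $\Sigma$ a link in $M$. A hyperbolic cone-manifold structure on $(M,\Sigma)$ is a hyperbolic metric on $M-\Sigma$ which, near each component of $\Sigma$, has the form
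$$dr^2+\sinh^2 r\,d\vartheta^2+\cosh^2 r\,d\zeta^2,$$
with $\vartheta$ measured modulo a constant, the cone angle. Hodgson and Kerckhoff [HK1] proved that if all cone angles are at most $2\pi$, then every infinitesimal deformation fixing the cone angles is trivial, and the cone angles are local coordinates on the space of structures. This is what allows them, in [HK2], to follow a well-defined path from a cusped manifold to its Dehn filling by increasing the cone angle.

Dehn filling stops at $2\pi$, but other applications, such as Bromberg's work on the Bers density conjecture [Br], need larger angles. It is natural to ask whether $2\pi$ is a real threshold or only the limit of the proof. In [HK2, §6.1] it is suggested in passing that the basic estimate of that paper probably does not need the restriction.

There is evidence on both sides. In [HK3] the restriction is removed, provided the singular locus has embedded tubes of radius at least $\operatorname{arctanh}(1/\sqrt3)\approx0.658$. On the other hand, Casson found an infinitesimally flexible cone-manifold with some angles greater than $2\pi$; see [Iz]. Izmestiev [Iz] constructed further examples from non-convex polyhedra, including examples whose singular locus is a link. As far as we know, these results leave open whether rigidity persists up to some universal angle greater than $2\pi$. Our main result shows that it does not.

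**Theorem 1.1.** *There is a six-component link $\Sigma\subset S^2\times S^1$ with the following property. For every $\alpha\in(2\pi,4\pi)$ there is a smooth family $M_s$, $|s|<s_0$, of hyperbolic cone-manifold structures on $(S^2\times S^1,\Sigma)$ such that:*

1. *one component has cone angle $\alpha$, and the other five have cone angles less than $\pi$;*
2. *four of the cone angles, including $\alpha$, do not depend on $s$;*
3. *the remaining two components have a common cone angle $\varphi(s)$ and a common length $\ell(s)$, and*
$$\varphi'(0)=0,\qquad \varphi''(0)<0,\qquad \ell'(0)\ne0 .$$

*Consequently $M_0$ has a non-trivial infinitesimal deformation fixing all cone angles. Moreover, there are pairs of structures arbitrarily close to $M_0$ which have the same cone angles and are not isometric.*

Along this family the cone angle $\varphi$ increases, reaches a maximum and turns back, although nothing degenerates. The tube radius stays bounded below while $d\ell/d\varphi$ is unbounded. So the hypothesis that all cone angles are at most $2\pi$ cannot be relaxed in estimates such as [HK2, Theorem 2.7]. Likewise, the tube radius hypothesis of [HK3] cannot be dropped, however little the angles exceed $2\pi$.

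These results should be compared with what is known about global rigidity. Kojima [Ko] proved that a structure with cone angles at most $\pi$ is determined by its cone angles, and the same is expected up to $2\pi$ (see, for example, [MWYY, §2.2]). Immediately beyond $2\pi$ there is no universal bound on the number of structures.

**Theorem 1.2.** *For every $N\ge1$ there is a link $\Sigma_N$ in the connected sum of $N$ copies of $S^2\times S^1$ with the following property. For every $\alpha\in(2\pi,4\pi)$, there are $2^N$ pairwise non-isometric hyperbolic cone-manifold structures with singular locus $\Sigma_N$ and the same cone angles. Each of these angles is either equal to $\alpha$ or less than $2\pi$.*

The small angles in Theorem 1.1 are not responsible for the failure of rigidity.

**Theorem 1.3.** *For every $\varepsilon>0$ there is a closed orientable hyperbolic cone-manifold, singular along a link, which has all cone angles in $(2\pi-\varepsilon,2\pi+\varepsilon)$ and has a non-trivial infinitesimal deformation fixing them. Arbitrarily close to it there are non-isometric structures with the same cone angles.*

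We should say plainly what is not proved here. We do not settle global rigidity for angles between $\pi$ and $2\pi$; we show only that this conjecture, if true, is best possible. Nor do we produce a continuous family of structures with constant cone angles.

Here is a rough outline of the proof. Schönhardt's polyhedron [Sch] is a triangular prism whose top has been twisted relative to its bottom, so that three of its edges are reflex. At one particular twist it is infinitesimally flexible [Wu]. The idea of converting such a polyhedron into a cone-manifold, by truncating hyperideal vertices and doubling, is taken from Izmestiev [Iz].

Our new ingredient is to let the axis of the prism be singular. The rotational symmetry of order three is replaced by an arbitrary cone angle $\varphi<\pi$. When the vertices are ideal, the dihedral angles are given by elementary formulas. These show that the map from shapes to angles has a fold at twist $(\pi-\varphi)/2$. As $\varphi\to\pi$, the fold can be placed where the reflex edge is almost flat. The fold survives when the vertices are pushed slightly beyond the sphere at infinity, and truncating and doubling then gives closed cone-manifolds. Stacking $N$ prisms gives $N$ independent folds.

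The paper is organized as follows. Section 2 constructs the polyhedra and the associated cone-manifolds. Section 3 computes their dihedral angles. Theorems 1.1 and 1.2 are proved in Section 4, and Theorem 1.3 in Section 5. The proofs use only elementary hyperbolic geometry and the implicit function theorem.

## 2. Twisted prisms with a singular axis

In this section we construct the polyhedra, first as Euclidean objects and then as hyperbolic ones.

We use the Klein model, the open unit ball in $\mathbb R^3=\mathbb C\times\mathbb R$, and call $\{0\}\times\mathbb R$ the *axis*. Rotations about the axis are isometries for both metrics. Horizontal planes are perpendicular to the axis in both metrics.

Fix $0<\varphi<\pi$ and put $\omega=e^{i\varphi}$. A *ring* is a sequence of points $(\omega^kc,u)$, $k\in\mathbb Z$, with $c\neq0$. Consider two rings
$$b_k=(\omega^kb,u),\qquad a_k=(\omega^ka,v),\qquad u<v .$$
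Their *twist* is $\tau=\arg(a/b)$. We always assume that
$$0<\tau<\pi-\varphi. \tag{1}$$
For $0\le\lambda\le1$, let
$$p_k=(1-\lambda)b_k+\lambda a_k,\qquad q_k=(1-\lambda)b_k+\lambda a_{k+1},$$
and let $o$ be the point of the axis at the same height as these points.

**Lemma 2.1.** *For $0<\lambda<1$, the quadrilateral $o\,q_0\,p_1\,q_1$ is simple. Identifying $oq_0$ with $oq_1$ by rotation gives a disc with one cone point, of angle $\varphi$. Its boundary has two corners, of angle $\pi-\tau-\varphi$ at $p_1$ and $\pi+\tau$ at $q_0\sim q_1$.*

*Proof.* The arguments of $b_0$ and $a_1$ differ by $\tau+\varphi<\pi$, so $q_0\ne o$. The point $q_1$ is obtained from $q_0$ by rotation through $\varphi$. Hence $oq_0q_1$ is an isosceles triangle with apex angle $\varphi$, lying to the left of the segment from $q_0$ to $q_1$.

We have
$$p_1-q_0=(1-\lambda)(b_1-b_0),\qquad q_1-p_1=\lambda(a_2-a_1).$$
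So the path $q_0p_1q_1$ turns left at $p_1$ through the angle $\tau+\varphi\in(0,\pi)$. The triangle $q_0p_1q_1$ therefore lies to the right of the segment from $q_0$ to $q_1$, and the quadrilateral is simple.

The base angles of the two triangles add up to $(\pi-\varphi)+(\tau+\varphi)=\pi+\tau$. This is the angle at $q_0\sim q_1$. $\square$

At $\lambda=0$ and $\lambda=1$ the quadrilateral reduces to the isosceles triangle. Take the union of all the quadrilaterals for $0\le\lambda\le1$, and make the identification of Lemma 2.1 at every height. We call the result a *layer*.

A layer is a 3-ball with cone angle $\varphi$ along an unknotted segment of the axis. It has two vertices and four planar faces: the top, the bottom, and the triangles
$$F_k=b_ka_ka_{k+1},\qquad G_k=b_kb_{k+1}a_{k+1}.$$
Here all values of $k$ give the same face, but the index is useful when we develop a neighborhood of a vertex into $\mathbb R^3$. There are four edges:

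- the two *horizontal* edges;
- the *sharp* edge $b_ka_k$, between $G_{k-1}$ and $F_k$;
- the *reflex* edge $b_ka_{k+1}$, between $F_k$ and $G_k$.

By Lemma 2.1, the dihedral angle lies in $(0,\pi)$ at the sharp edge and in $(\pi,2\pi)$ at the reflex edge. These two statements are affine, so they also hold for the hyperbolic dihedral angles whenever the edges meet the ball.

Now take $N+1$ rings at increasing heights, each consecutive pair satisfying (1). Glue the resulting $N$ layers along their horizontal faces to form a *stack*. A stack is a ball with $N+1$ vertices and $3N+1$ edges. From the cross-sections in Lemma 2.1 we see that, near a vertex, it is a cone over a simple polygon. This polygon has four sides at the two end vertices and six at the others. The cone lies in the convex cone spanned by its edges.

We parameterize stacks as follows. Let $y_0,\dots,y_N$ be points of the unit sphere whose stereographic coordinates, with the axis joining $0$ to $\infty$, satisfy
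$$w_0=1,\qquad w_j/w_{j-1}=e^{h_j+i\tau_j},\qquad h_j>0 .$$
Let the $j$th ring be generated by
$$x_j=(1+t_j)^{1/2}\,y_j ,$$
where $t_j$ is small. The $j$th layer has twist $\tau_j$.

When all $t_j=0$ the vertices are ideal, and $h_j$ is the hyperbolic distance between the horizontal faces of the $j$th layer. When $t_j>0$ the vertex $x_j$ is hyperideal. Its *polar plane* $\{x:\langle x,x_j\rangle=1\}$ is then perpendicular, in the hyperbolic metric, to every plane and line through $x_j$ that meets the ball (see [BB]).

**Lemma 2.2.** *Suppose all $t_j$ are positive and sufficiently small. Cutting off each vertex along its polar plane leaves a compact polyhedron $P$ inside the open ball. The $N+1$ truncation faces are disjoint discs, and they meet the other faces at right angles. The smallness required is locally uniform in $\varphi$, $h_j$ and $\tau_j$.*

*Proof.* At $t_j=0$ all edges are chords of the sphere, so they point strictly into the ball at each vertex. For small $t_j>0$ they still cross the ball. The polar plane is at distance $t_j/|x_j|$ from $x_j$, so it cuts off a small neighborhood of the tip of the cone at $x_j$.

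A line through $x_j$ that crosses the ball meets the polar plane inside the ball. So all vertices of $P$ lie in the ball, and so do the two ends of its axis. Every other point of $P$ is interior to a straight segment in $P$, along which $|x|^2$ is strictly convex. Hence $|x|^2<1$ throughout $P$. The statement about right angles is the property of polar planes recalled above. $\square$

Give $P$ the hyperbolic metric. Double it along the faces other than the truncation faces. The result is $S^3$ minus $N+1$ open balls, with totally geodesic boundary. Double again along this boundary, and call the result $M(P)$.

**Proposition 2.3.** *$M(P)$ is a closed orientable hyperbolic cone-manifold, homeomorphic to the connected sum of $N$ copies of $S^2\times S^1$. Its singular locus is a link $\Sigma_N$ with $3N+3$ components, whose topological type depends only on $N$.*

- *Each edge of the stack gives one component, with cone angle twice the dihedral angle.*
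- *The axis gives two components, each with cone angle $\varphi$ and length twice the distance from the bottom face to the top face.*

*Proof.* The space $M(P)$ consists of four copies of $P$. An edge of a truncation face has a right angle and is surrounded by four copies, so it is non-singular.

An edge of the stack is surrounded by two copies. It meets the truncation faces perpendicularly, so it doubles to a closed geodesic. The axis meets the top and bottom perpendicularly and misses the truncation faces. It therefore becomes one closed geodesic in the first double and two in the second.

The set of parameters $(\varphi,h,\tau)$ is connected, and the polyhedra vary continuously with the parameters. So the topological type is constant. $\square$

## 3. Dihedral angles

In this section we compute the dihedral angles of an ideal stack, and determine what happens to first order when the vertices become hyperideal.

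In the $j$th layer, write the hyperbolic dihedral angles as $\pi+\Theta_j$ at the reflex edge and $\pi-\Theta_j'$ at the sharp edge. Let $\beta_j$, for $0\le j\le N$, be the dihedral angle of the stack at the horizontal edge through $x_j$. These angles depend only on the planes of the faces. So they are smooth functions of $(\varphi,h,\tau,t)$ for $t$ near $0$, with either sign of $t_j$.

**Lemma 3.1.** *At $t=0$, the angles of a layer depend only on $\varphi$ and its own parameters $h,\tau$. With $\kappa=\coth(h/2)$, they are given by*
$$\tan\frac{\Theta}{2}=\kappa\tan\frac{\tau}{2},\qquad \tan\frac{\Theta'}{2}=\kappa\tan\frac{\tau+\varphi}{2}. \tag{2}$$

*Proof.* Use the upper half-space model, normalized so that $b_k=\omega^k$ and $a_k=z\omega^k$, where $z=e^{h+i\tau}$. Send $b_0$ to infinity by $f(w)=1/(w-1)$.

The faces $G_0,F_0,G_{-1}$ become vertical planes over the consecutive sides of the path $f(b_1),f(a_1),f(a_0),f(b_{-1})$. As complex numbers, these sides are
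$$e_1=\frac{\omega(1-z)}{(\omega z-1)(\omega-1)},\qquad e_2=\frac{z(\omega-1)}{(z-1)(\omega z-1)},\qquad e_3=\frac{\omega z-1}{(1-\omega)(z-1)} .$$
Put $c=4\sin^2(\varphi/2)=-(\omega-1)^2/\omega$, a positive number. Then
$$\frac{e_2}{e_1}=\frac{c\,z}{(z-1)^2},\qquad \frac{e_3}{e_2}=\frac{(\omega z-1)^2}{c\,\omega z}.$$
Now
$$\frac{(z-1)^2}{z}=4\sinh^2\frac{h+i\tau}{2},\qquad \arg\sinh\frac{h+i\tau}{2}=\arctan\Big(\kappa\tan\frac\tau2\Big).$$
Thus the path turns through an angle of size $2\arctan(\kappa\tan(\tau/2))$ at $f(a_1)$. Similarly, it turns through an angle of size $2\arctan(\kappa\tan((\tau+\varphi)/2))$ at $f(a_0)$. By (1), both sizes lie in $(0,\pi)$.

The first corner corresponds to the reflex edge $b_0a_1$, and the second to the sharp edge $b_0a_0$. This gives (2). $\square$

Let $S_j$ be the sum of the exterior dihedral angles at the vertex $x_j$, minus $2\pi$. The horizontal edge has both of its ends at $x_j$. Each layer containing $x_j$ contributes one end of its sharp edge and one end of its reflex edge. Hence
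$$2\beta_j=\sum_i(\Theta_i'-\Theta_i)-S_j, \tag{3}$$
where the sum is over the one or two layers containing $x_j$. So specifying all the dihedral angles is equivalent to specifying the $\Theta_j$, $\Theta_j'$ and $S_j$.

**Lemma 3.2.** *The function $S_j$ vanishes whenever $t_j=0$, and $\partial S_j/\partial t_j>0$ at $t=0$. Consequently $(\varphi,h,\tau,S)$ are local coordinates near any ideal stack, and $S_j$ has the same sign as $t_j$.*

*Proof.* If $t_j=0$, a horospherical cross-section at $x_j$ is a simple Euclidean polygon whose angles are the dihedral angles. So $S_j=0$.

If $t_j>0$, the truncation face is a hyperbolic polygon whose angles are the dihedral angles. By Gauss–Bonnet its area is $S_j$. We estimate this area directly.

The face is a cross-section of the cone at $x_j$, at Euclidean depth asymptotic to $t_j$. Its Euclidean area is therefore asymptotic to $At_j^2$ for some $A>0$. It lies within distance $O(t_j)$ of the center of the disc in which the polar plane meets the ball. That disc has Euclidean radius asymptotic to $t_j^{1/2}$. Near its center, hyperbolic area is thus asymptotic to Euclidean area divided by $t_j$.

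It follows that $S_j\sim At_j$ as $t_j\to0^+$, so $\partial S_j/\partial t_j=A>0$. All other partial derivatives of $S_j$ vanish at $t=0$. The last assertion follows from the inverse function theorem. $\square$

The fold is visible in (2). For fixed $\varphi$, take logarithms and differentiate:
$$\det\frac{\partial\big(\log\tan(\Theta/2),\ \log\tan(\Theta'/2)\big)}{\partial(\log\kappa,\ \tau)}=\frac1{\sin(\tau+\varphi)}-\frac1{\sin\tau}. \tag{4}$$
In the range (1), this vanishes exactly when $\tau=(\pi-\varphi)/2$.

**Remark 3.3.** Since $\kappa>1$, formula (2) gives $\Theta>\tau$. At the fold we therefore have $\Theta>(\pi-\varphi)/2$. The ideal Schönhardt polyhedron corresponds to $\varphi=2\pi/3$, and there $\Theta>\pi/6$. This is why we let $\varphi$ approach $\pi$.

## 4. Folding the deformation space

We now prove Theorems 1.1 and 1.2. Given $\alpha\in(2\pi,4\pi)$, put
$$\theta=\frac\alpha2-\pi\in(0,\pi).$$
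Choose a small $\tau_0\in(0,\theta)$, and define $\varphi_0$, $\kappa_0$ and $\theta'$ by
$$\varphi_0=\pi-2\tau_0,\qquad \kappa_0=\frac{\tan(\theta/2)}{\tan(\tau_0/2)},\qquad \tan\frac{\theta'}2=\kappa_0\cot\frac{\tau_0}2 . \tag{5}$$
Then $\kappa_0>1$, and (1) holds. By Lemma 3.1, the ideal layer with parameters $(\varphi_0,\kappa_0,\tau_0)$ has $\Theta=\theta$ and $\Theta'=\theta'$.

As $\tau_0\to0$, both $\varphi_0$ and $\theta'$ tend to $\pi$. So we can fix $\tau_0$ small enough that
$$2(\pi-\theta')<\varphi_0,\qquad \theta'-\theta<\varphi_0 . \tag{6}$$

*Proof of Theorem 1.1.* Take $N=1$, and consider the stacks near this ideal layer which satisfy
$$\Theta=\theta,\qquad \Theta'=\theta',\qquad S_0=S_1=\delta. \tag{7}$$
By (2), the derivative of $(\Theta,\Theta')$ with respect to $(h,\varphi)$ is invertible at the ideal layer. By Lemma 3.2 and the implicit function theorem, the solutions of (7) are given by smooth functions $h(\tau,\delta)$ and $\varphi(\tau,\delta)$, defined near $(\tau_0,0)$.

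Let $\ell(\tau,\delta)$ be twice the distance between the horizontal faces. This is also smooth, and $\ell(\tau,0)=2h(\tau,0)$.

For $\delta=0$ we can solve explicitly:
$$\coth\frac h2=\tan\frac\theta2\,\cot\frac\tau2,\qquad \tan\frac{\tau+\varphi}2=\frac{\tan(\theta'/2)}{\tan(\theta/2)}\,\tan\frac\tau2 .$$
The first equation gives $\partial\ell/\partial\tau>0$. Logarithmic differentiation of the second gives
$$\frac{\partial\varphi}{\partial\tau}=\frac{\sin(\tau+\varphi)}{\sin\tau}-1 .$$
Since $\tau_0+\varphi_0=\pi-\tau_0$, at the point $(\tau_0,0)$ we find
$$\frac{\partial\varphi}{\partial\tau}=0,\qquad \frac{\partial^2\varphi}{\partial\tau^2}=-2\cot\tau_0<0 .$$

A non-degenerate maximum persists under perturbation. So for all sufficiently small $\delta>0$, the function $\varphi(\cdot,\delta)$ has a non-degenerate maximum at some $\tau_\delta$ near $\tau_0$, and $\partial\ell/\partial\tau>0$ there.

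Fix such a $\delta$. By Lemma 3.2 both vertices are hyperideal, and Lemma 2.2 applies if $\delta$ is small enough. Let $P_s$ be the truncated stack with $\tau=\tau_\delta+s$, and put $M_s=M(P_s)$.

By Proposition 2.3 and (3), the six cone angles of $M_s$ are as follows.

| Components | Cone angle |
|---|---|
| reflex edge | $2\pi+2\theta=\alpha$ |
| sharp edge | $2(\pi-\theta')$ |
| two horizontal edges | $\theta'-\theta-\delta$ |
| two copies of the axis | $\varphi(\tau_\delta+s,\delta)$ |

Together with (6), this proves statements 1–3 for small $\delta$ and $s$.

The derivative of the family at $s=0$ fixes all cone angles. It changes the length of a singular component, so it is non-trivial.

Finally, each value of $\varphi$ slightly below the maximum is taken at one parameter $s<0$ and one parameter $s'>0$. The structures $M_s$ and $M_{s'}$ have the same cone angles. By (6), the copies of the axis are the only components with cone angle $\varphi$, so an isometry would have to preserve their length. But $\ell(s)<\ell(s')$. $\square$

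For Theorem 1.2 we keep $\varphi$ fixed and use the two sheets of the fold independently in each layer.

*Proof of Theorem 1.2.* Let $\varphi=\varphi_0$. For small $\sigma>0$, put
$$\tau^\pm=\tau_0\pm\sigma,\qquad \kappa^\pm=\coth\frac{h^\pm}2=\frac{\tan(\theta/2)}{\tan(\tau^\pm/2)}>1 .$$
We have $(\tau^\pm+\varphi_0)/2=\pi/2-\tau^\mp/2$. So by (2), both ideal layers $(h^+,\tau^+)$ and $(h^-,\tau^-)$ satisfy
$$\Theta=\theta,\qquad \tan\frac{\Theta'}2=\frac{\tan(\theta/2)}{\tan(\tau^+/2)\tan(\tau^-/2)} .$$
In particular, they have the same dihedral angles.

The difference $d(\sigma)=h^+-h^-$ is positive and tends to $0$ with $\sigma$. Choose $\sigma_1,\dots,\sigma_N$ so that $d(\sigma_{j+1})<d(\sigma_j)/2$. Take them small enough that $2(\pi-\Theta')<\varphi_0$ in each case, which is possible by (6).

For each of the $2^N$ sequences of signs, form the ideal stack whose $j$th layer is the layer of the chosen sign for $\sigma_j$. These stacks all have the same values of $\Theta_j$, $\Theta_j'$ and $S_j=0$. Their total heights $\sum_j h_j$ are pairwise distinct, since each $d(\sigma_j)$ exceeds the sum of the later ones.

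At each of these stacks, consider the map
$$(h,\tau,S)\longmapsto(\Theta,\Theta',S).$$
By Lemma 3.1 its Jacobian is, up to a non-zero factor, the product of the $N$ determinants (4). This product is non-zero, because no twist equals $\tau_0$.

We can therefore deform all $2^N$ stacks, keeping $\Theta$ and $\Theta'$ fixed, so that every $S_j$ becomes equal to the same small $\delta>0$. The deformed stacks are hyperideal and have the same dihedral angles. If $\delta$ is small, their heights remain distinct. By (3) we can also choose $\delta$ so that no $2\beta_j$ equals $\varphi_0$.

Now truncate and double. We obtain $2^N$ structures with singular locus $\Sigma_N$ and the same cone angles. The reflex edges have cone angle $\alpha$. The sharp edges and the axes have cone angles less than $\pi$. By (3), the horizontal edges have cone angles less than $2(\pi-\theta)<2\pi$.

The two copies of the axis are the only components with cone angle $\varphi_0$, and their common length is different in each of the $2^N$ structures. So no two of the structures are isometric. $\square$

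## 5. Cone angles close to 2π

When $\theta$ is small, the cone angles in Theorem 1.1 are close to $2\pi$, $\pi$ or $0$. We now assemble more copies of the same polyhedra so that all the angles are close to $2\pi$.

*Proof of Theorem 1.3.* Take $0<\theta<\min(\varepsilon/5,\pi/4)$, and let $P_s$ be the family constructed in the proof of Theorem 1.1. By (5),
$$\tan\frac\theta2\,\tan\frac{\theta'}2=\kappa_0^2>1,$$
so $\pi-\theta'<\theta$. Let $m$ be the least integer with $m(\pi-\theta')\ge\pi$.

Let $\hat P_s$ be the double cover of $P_s$ branched along the axis. Its side faces are $F_0,G_0,F_1,G_1$, with indices now taken modulo $2$.

Let $\Gamma$ be the product of the dihedral group of order $2m$, generated by reflections $r_0,r_1$, with two groups of order two, generated by $r_2$ and $r_3$. Label the faces of $\hat P_s$ as follows:

- $F_i$ and $G_i$ by $r_i$;
- the top and bottom by $r_2$;
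- the truncation faces by $r_3$.

Form the quotient of $\hat P_s\times\Gamma$ in which $(x,g)$ is identified with $(x,gr)$ whenever $x$ lies in a face labelled $r$.

An edge between faces labelled $r$ and $r'$ is surrounded by $2n$ copies of $\hat P_s$, where $n$ is the order of $rr'$. Since $r_3$ is central and the truncation faces meet the others at right angles, the edges of the truncation faces are non-singular. For the same reason, the remaining edges continue straight across the truncation faces.

The quotient is therefore a closed hyperbolic cone-manifold, singular along a link. It is orientable, because there is a homomorphism $\Gamma\to\{\pm1\}$ sending every $r_i$ to $-1$. Its cone angles are
$$2\pi+2\theta,\qquad 2m(\pi-\theta'),\qquad 2(\theta'-\theta-\delta),\qquad 2\varphi(s),$$
along the reflex edges, sharp edges, horizontal edges and axes respectively.

The second of these lies in $[2\pi,2\pi+2\theta)$. The third lies in $(2\pi-4\theta-2\delta,\,2\pi)$. The fourth is close to $2\pi-4\tau_0$, and $\tau_0<\theta$. So for small $\delta$ and $s$ all the cone angles are within $\varepsilon$ of $2\pi$.

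Only the last angle depends on $s$, and it has a non-degenerate maximum at $s=0$. By (6) it differs from the other angles. Each axis component has length $\ell(s)$, and $\ell'(0)\neq0$. The conclusions now follow exactly as at the end of the proof of Theorem 1.1. $\square$

**Remark 5.1.** A component with cone angle $\alpha$ has Dehn surgery coefficient $2\pi/\alpha$ times its meridian. Theorem 1.3 thus shows that Dehn surgery coefficients can fail to be local coordinates on the space of structures at points whose coefficients are, in ratio, arbitrarily close to those of a closed Dehn filling. By [HK1], this never happens when all the cone angles are at most $2\pi$.
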